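# Sharp universal asymptotics for the worst row submatrix of a random matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an $N\times m$ matrix, $N/m\to\gamma>1$, whose entries are i.i.d. with mean zero, variance one and a bounded density. Let $M$ be the minimum of the least singular values of its submatrices with $m+k-1$ rows. For fixed $k$ we prove a Poisson law for the number of nearly singular submatrices and a Weibull law for $M$. For $k\to\infty$ with $k=o(m)$ we determine $M$ up to a factor $1+o(1)$. The normalization is explicit and does not depend on the entry law. As an application, we find the limit law of the stability constant of real phase retrieval from $2m-1$ measurements.

## 1. Introduction

Throughout, $\xi$ is a real random variable with mean zero, variance one and a bounded density. The matrix $A\in\mathbb R^{N\times m}$ has i.i.d. entries distributed as $\xi$, and $N/m\to\gamma\in(1,\infty)$. Write $A_T$ for the submatrix with row set $T$, and $\sigma(B)=\min_{|x|=1}|Bx|$. For a surplus $r\ge0$ put
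$$
k=r+1,\qquad n=m+r,\qquad \mathcal N=\binom Nn,\qquad M=\min_{|T|=n}\sigma(A_T).
$$
If $k=o(m)$, then $\mathcal N=e^{h(\gamma)m+o(m)}$, where $h(\gamma)=\gamma\log\gamma-(\gamma-1)\log(\gamma-1)$.

### Previous results

For $k=1$, Shmalo [S] proved that $m^{-1}\log M\to-h(\gamma)$ in probability for Gaussian entries. Yang, Wen and Shmalo [YWS] extended this to subgaussian $\xi$. Wen, Häggblom and Yang [WHY, Theorems 1.1 and 1.2] proved
$$
\frac km\log M\to-h(\gamma)\qquad\text{for subgaussian }\xi\text{ and }k\log m=o(m).\tag{1}
$$
This determines $M$ up to a factor $e^{o(m/k)}$.

The finest earlier result we know is due to Häggblom [H1]. For Gaussian entries, $N=2m-1$ and $k=1$, he showed that $\sqrt m\,\mathcal NM$ is tight in $(0,\infty)$. A Poisson law for exponentially many *independent* square matrices appears in [H2, Corollary 8.4].

### New results

Define
$$
t_m=\frac1{\sqrt m}\Big(\frac{k!}{\mathcal N}\Big)^{1/k}.
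$$

**Theorem 1.**

(a) Let $k$ be fixed. For every $x>0$, the number of $n$-sets $T$ with $\sigma(A_T)\le xt_m$ converges in distribution to a Poisson variable with mean $x^k$. In particular,
$$\mathbb P(M>xt_m)\to e^{-x^k}.$$

(b) Let $k\to\infty$ with $k=o(m)$. Then $M/t_m\to1$ in probability, that is,
$$M=(1+o_{\mathbb P}(1))\,\frac{k}{e\sqrt m}\binom{N}{m+k-1}^{-1/k}.$$

This improves (1) in three ways.

- The logarithmic rate is replaced by the exact constant and, for fixed $k$, the limit law. To our knowledge both are new even for Gaussian entries.
- The subgaussian assumption is replaced by finite variance.
- The range $k\log m=o(m)$ is extended to all $k=o(m)$.

In particular, passing to subsequences gives $\frac km\log(M/\sqrt m)\to-h(\gamma)$ in probability for every sequence $k=o(m)$. This contains (1).

The classical one-matrix estimates for general entries, such as [RV1, SSS], have an additive error $e^{-cm}$, which cannot be summed over $\mathcal N$ submatrices. We prove a bound with no additive error. Comparison with the Gaussian formula (4) below shows that it is optimal up to the factor $C(1+\varepsilon)^k$.

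**Theorem 2.** For every $\varepsilon>0$ there are $C,\alpha>0$, depending only on $\varepsilon$ and the law of $\xi$, with the following property. If $1\le k\le\alpha m$ and $B$ is an $(m+k-1)\times m$ matrix of independent copies of $\xi$, then
$$
\mathbb P(\sigma(B)\le t)\le C(1+\varepsilon)^k\frac{(\sqrt m\,t)^k}{k!}\qquad\text{for all }t>0.
$$

For phase retrieval, let $N=2m-1+r$, and let $L_A$ be the optimal lower Lipschitz constant of the coordinatewise absolute value of $Ax$, as a map on $\mathbb R^m/\{\pm1\}$. By Balan and Wang [BW] (see also [WHY, Section 6]),
$$
L_A^2=\min_{J\subset[N]}\big(\sigma(A_J)^2+\sigma(A_{J^c})^2\big).\tag{2}
$$

**Corollary 3.** Let $N=2m-1+r$.

(a) If $r=0$, then $\mathbb P(4^mL_A>x)\to e^{-x/(2\sqrt\pi)}$ for all $x>0$.

(b) If $r$ is fixed, then $L_A/t_m$ is tight in $(0,\infty)$.

(c) If $r\to\infty$ and $r=o(m)$, then $2^{-1/2}-o(1)\le L_A/t_m\le1+o(1)$ with probability tending to one.

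Part (a) gives the limit distribution in Open Problem 21 of [B+]. We do not determine the constant for $L_A$ when $r\ge1$, and we do not treat $k$ proportional to $m$ in Theorem 1.

### Methods

Theorem 2 comes from a Kac–Rice type integral, estimated by adding one row at a time. It uses the Gaussian test vector of Sankar, Spielman and Teng [SST].

For Theorem 1(a) we reduce to matrices of bounded size by sampling rows, an idea of Tao and Vu [TV]. Here the reduction has to be carried out inside an exponentially rare event.

For Theorem 1(b) we refine the reserved rows and sequential selection of [S, WHY]. The refinement uses a moving barrier in the spirit of [BSS], and a transfer from a planted model in the spirit of [AC].

## 2. Preliminaries

Constants $C,c>0$ may depend on the law of $\xi$, on $\gamma$, and on parameters declared fixed. "Whp" means with probability tending to one. All submatrices have maximal rank almost surely. The letter $X$ denotes a vector of $m$ independent copies of $\xi$, and $P_E$ is the orthogonal projection onto $E$. Singular values are ordered decreasingly, and $B^+$ is the pseudoinverse.

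A vector $x$ is **$\delta$-flat** if $\|x\|_\infty\le\delta|x|$. A subspace is $\delta$-flat if all its vectors are.

We use two published estimates. First, by Rudelson and Vershynin [RV2], a $d$-dimensional orthogonal projection of a vector with independent coordinates of uniformly bounded density has density at most $C^d$. Hence, for every $m\times d$ matrix $V$ of rank $d$,
$$
V^{\mathsf T}X\ \text{ has density at most }\ C^d\det(V^{\mathsf T}V)^{-1/2}.\tag{3}
$$
Second, integrating the density bounds of Chen and Dongarra [CD, Lemma 3.3] shows that a standard Gaussian $(\ell+k-1)\times\ell$ matrix $G$ satisfies
$$
\mathbb P(\sigma(G)\le y)\sim c_\ell\, y^k\quad(y\to0),\qquad c_\ell=\frac{2^{k/2}\,\Gamma((\ell+k)/2)}{k!\,\Gamma(\ell/2)}.\tag{4}
$$
For fixed $k$ we have $c_\ell\sim\ell^{k/2}/k!$ as $\ell\to\infty$.

**Lemma 4 (random kernels).** Fix $\ell\ge1$. Let $E\subset\mathbb R^D$ have dimension $q+\ell$, and let $v\in E$ be a unit vector. Let $X_1,\dots,X_q\in\mathbb R^D$ have jointly independent coordinates, each distributed as $\xi$ or as a standard Gaussian. Put $V=E\cap X_1^\perp\cap\dots\cap X_q^\perp$.

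(a) For fixed $\delta>0$, $\ \mathbb P(|P_Vv|>\delta)\le Ce^{-cq}$.

(b) For $0<\theta\le1/2$, $\ \mathbb P(\operatorname{dist}(v,V)\le\theta)\le(C\theta^{1/3})^q$.

In particular, the kernel of such a $(D-\ell)\times D$ matrix is $\delta$-flat with probability at least $1-Ce^{-cD}$.

*Proof.* Let $E_i=E\cap X_1^\perp\cap\dots\cap X_i^\perp$, $v_i=P_{E_i}v$ and $d_i=\dim E_{i-1}$. Then
$$
|v_i|^2=|v_{i-1}|^2(1-a_i^2),\qquad a_i=\frac{|\langle X_i,v_{i-1}\rangle|}{|v_{i-1}|\,|P_{E_{i-1}}X_i|}.
$$
If $a_i\le y/\sqrt{d_i}$, then either $|\langle X_i,v_{i-1}\rangle|\le y^{2/3}|v_{i-1}|$ or $|P_{E_{i-1}}X_i|\ge y^{-1/3}\sqrt{d_i}$. By (3) and Markov's inequality,
$$
\mathbb P(a_i\le y/\sqrt{d_i}\mid\text{past})\le Cy^{2/3}.
$$

(a) With conditional probability at least $1/2$ we have $a_i^2\ge c/d_i$. Hence $\mathbb E[(1-a_i^2)^p\mid\text{past}]\le e^{-c'p/d_i}$ whenever $p\le d_i$. Take $p=\beta q$ and multiply over the indices with $d_i\ge p$. For large $q$ this gives $\mathbb E|P_Vv|^{2p}\le(2\beta)^{c'p}$. Choose $\beta$ with $(2\beta)^{c'}\le\delta^2/e$ and apply Markov's inequality.

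(b) If $\operatorname{dist}(v,V)\le\theta$, then $\sum a_i^2\le2\theta^2$. So at least $q/2$ indices satisfy $a_i^2\le4\theta^2/q\le4(\ell+1)\theta^2/d_i$. A union bound over sets of indices gives (b).

The last assertion follows by applying (a) to the coordinate vectors. ∎

**Lemma 5 (local limit theorem).** Fix $d$. Consider a sequence of $m\times d$ matrices $V$ with $V^{\mathsf T}V\to\mathrm{Id}$ whose largest row norm $\delta$ tends to $0$. Then the density of $V^{\mathsf T}X$ converges uniformly to the standard Gaussian density.

*Proof.* By Lindeberg's theorem the characteristic functions converge pointwise. By Fourier inversion, it suffices to bound their tails in $L^1$.

Colour the rows with three colours at random. Each colour class $J$ satisfies $\mathbb E\|V_J^{\mathsf T}V_J-V^{\mathsf T}V/3\|_{\rm HS}^2=O(\delta^2)$. So some colouring has $V_J^{\mathsf T}V_J\succeq\mathrm{Id}/4$ for all three classes. Factor the characteristic function accordingly as $\chi_1\chi_2\chi_3$.

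By (3) and Plancherel's theorem, $\chi_2$ and $\chi_3$ are bounded in $L^2$. Since $\xi$ has a density and variance one, $|\mathbb Ee^{iy\xi}|\le e^{-c\min(y^2,1)}$. Therefore $|\chi_1(\theta)|\le e^{-c\min(|\theta|^2,\delta^{-2})}$, and
$$
\int_{|\theta|>R}|\chi_1\chi_2\chi_3|\le Ce^{-c\min(R^2,\delta^{-2})}.\qquad∎
$$

For $|x|\ge1$ put $z(x)=\mathbb Ee^{-\langle X,x\rangle^2/2}$. Let $\nu_x$ be the law of $X$ reweighted by $e^{-\langle X,x\rangle^2/2}/z(x)$. By (3) and Lemma 5,
$$
z(x)\le\frac C{|x|}\ \text{ always},\qquad z(x)=\frac{1+o_{\delta\to0}(1)}{\sqrt{1+|x|^2}}\ \text{ for $\delta$-flat }x.\tag{5}
$$
Fix $\delta_0\le1/4$ so small that $z(x)\ge1/(2|x|)$ for $\delta_0$-flat $x$.

**Lemma 6 (tilted rows).** Let $x$ be $\delta_0$-flat with $|x|\ge1$.

(a) $\mathbb E_{\nu_x}X^{\mathsf T}HX\le C\operatorname{tr}H$ for every $H\succeq0$.

(b) If $E\perp x$, then under $\nu_x$ the vector $P_EX$ has density at most $C^{1+\dim E}$.

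(c) For every $\varepsilon>0$ there are $\delta,L_0>0$ such that, if $x$ is $\delta$-flat, $0\preceq H\preceq\mathrm{Id}$ and $L\ge\max(L_0,\operatorname{tr}H)$, then
$$\mathbb E_{\nu_x}|X^{\mathsf T}HX-\operatorname{tr}H|\le\varepsilon L.$$
The same holds for the untilted law.

*Proof.* For (b), apply (3) on $E\oplus\mathbb Rx$ and integrate out the direction $x$.

Let $X_J$ denote $X$ with the coordinates outside $J$ set to zero. By (3), $\mathbb E[e^{-\langle X,x\rangle^2/2}\mid X_{J^c}]\le C/|x_J|$. So the $\nu_x$-law of $X_{J^c}$ has density at most $C|x|/|x_J|$ with respect to its untilted law.

For (a), choose $J$ with $|x_J|^2,|x_{J^c}|^2\ge|x|^2/3$, and use $X^{\mathsf T}HX\le2X_J^{\mathsf T}HX_J+2X_{J^c}^{\mathsf T}HX_{J^c}$.

For (c), consider first the untilted law. The off-diagonal part of $X^{\mathsf T}HX$ has variance at most $2L$. For the diagonal part, write $\xi^2-1$ as a bounded centred variable plus a centred variable of $L^1$ norm at most $\beta$. This gives $\mathbb E|X^{\mathsf T}HX-\operatorname{tr}H|\le C_\beta\sqrt L+\beta L$ for every $\beta>0$. So the left side is $o(L)$ as $L\to\infty$.

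For the tilted law, fix an integer $b$. If $\delta$ is small, the coordinates split into $b$ blocks, each with $|x_J|^2\ge|x|^2/(2b)$. One of the blocks has $\sum_{i\in J}H_{ii}\le L/b$. By (a) and Cauchy–Schwarz, replacing $X$ by $X_{J^c}$ changes the quadratic form by at most $CL/\sqrt b$ in $L^1(\nu_x)$. The untilted estimate applies to $X_{J^c}$ at the cost of a factor $C\sqrt b$. The total error is $CL/\sqrt b+\sqrt b\,o(L)$. Take $b$ large and then $L_0$ large. ∎

**Lemma 7 (crude small-ball bounds).**

(a) An $n'\times m$ matrix $B$ of independent copies of $\xi$, with $n'\ge m-1$, satisfies
$$\mathbb P(\sigma_{m-1}(B)\le y)\le m^2(C\sqrt m\,y)^{2(n'-m+2)}.$$

(b) Fix $\ell,k\ge1$. Let $Y$ be the restriction of $\ell+k-1$ independent copies of $X$ to a deterministic $\ell$-dimensional subspace $V$. Then $\mathbb P(\sigma(Y)\le y)\le Cy^k$. If $V$ is $\delta_0$-flat, then also $\mathbb E[\|Y\|_{\rm HS}^2;\,\sigma(Y)\le y]\le Cy^k$.

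*Proof.* (a) On the event there is a plane on which $|Bx|\le y|x|$. Choose coordinates $j,j'$ maximizing the absolute $2\times2$ minor of a basis of this plane. By Cramer's rule, the plane contains two vectors with all entries in $[-1,1]$ whose $(j,j')$ entries are $(1,0)$ and $(0,1)$. So columns $j$ and $j'$ both lie within $\sqrt m\,y$ of the span of the other $m-2$ columns. Apply (3) and sum over $j,j'$.

(b) Choose a set $S$ of $\ell-1$ rows maximizing $\det(Y_SY_S^{\mathsf T})$, and let $v_S\in V$ be a unit normal to these rows. For $i\notin S$, the Cauchy–Binet formula gives
$$
\det(Y_SY_S^{\mathsf T})\langle Y_i,v_S\rangle^2\le\det(Y^{\mathsf T}Y)\le\sigma(Y)^2\binom{\ell+k-1}{k}\det(Y_SY_S^{\mathsf T}).
$$
So if $\sigma(Y)\le y$, then for some $S$ each of the other $k$ rows satisfies $|\langle Y_i,v_S\rangle|\le Cy$. For each fixed $S$, condition on its rows and use (3). This gives the first bound. The second follows in the same way, because for a flat unit vector $v$ and $y\le1$,
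$$
\mathbb E[|P_VX|^2;\,|\langle X,v\rangle|\le y]\le e^{1/2}z(v/y)\,\mathbb E_{\nu_{v/y}}|P_VX|^2\le Cy.\qquad∎
$$

**Lemma 8 (many small eigenvalues).** Let $Y_1,\dots,Y_{d+j}$ be random vectors in $\mathbb R^d$, with $j\ge-1$. Put $\Sigma=\sum Y_iY_i^{\mathsf T}$ and $F(\eta)=\operatorname{tr}\eta(\Sigma+\eta)^{-1}$. Let $L\ge1$. Suppose that for every $i$ and every $0\preceq H\preceq\mathrm{Id}$ with $\operatorname{tr}H\le L$,
$$\mathbb P\big(Y_i^{\mathsf T}HY_i>bL\mid(Y_l)_{l\ne i}\big)\le\pi.$$
If $\beta>0$ and $(j+L)(1+bL/\eta)\le(1-\beta)(d+j)$, then
$$
\mathbb P(F(\eta)\le L-1)\le\frac\pi\beta\,\mathbb P(F(\eta)\le L).
$$

*Proof.* Put $H_i=\eta(\Sigma-Y_iY_i^{\mathsf T}+\eta)^{-1}$, which does not involve $Y_i$. Then $F\le\operatorname{tr}H_i\le F+1$, and the Sherman–Morrison formula gives
$$
\sum_i\frac{\eta}{\eta+Y_i^{\mathsf T}H_iY_i}=j+F.
$$
If $F\le L-1$, then all $\operatorname{tr}H_i\le L$, and at most $(j+L)(1+bL/\eta)$ indices have $Y_i^{\mathsf T}H_iY_i\le bL$. Therefore
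$$
\beta(d+j)\,\mathbb P(F\le L-1)\le\sum_i\mathbb P(\operatorname{tr}H_i\le L,\ Y_i^{\mathsf T}H_iY_i>bL)\le\pi(d+j)\,\mathbb P(F\le L).\qquad∎
$$

## 3. One matrix

In this section $B$ is an $n\times m$ matrix of independent copies of $\xi$, with $n=m+k-1$. We write $\sigma=\sigma(B)$, and $u,w$ for the corresponding unit singular vectors, so that $Bu=\sigma w$.

### 3.1 Determinants of tilted rows

Fix $x$ with $|x|\ge1$, and put $d=m-1$. Let $Y,Y_1,Y_2,\dots$ be independent, each distributed as the projection onto $x^\perp$ of a vector with law $\nu_x$. For $j\ge0$ put
$$
\Sigma_j=\sum_{i\le d+j}Y_iY_i^{\mathsf T},\qquad\Delta_j=\Delta_j(x)=\mathbb E\sqrt{\det\Sigma_j}.
$$
Let $\langle\cdot\rangle_j$ denote expectation reweighted by $\sqrt{\det\Sigma_j}/\Delta_j$. For $j\ge1$ put
$$
a_j=\sqrt{\det\Sigma_{j-1}/\det\Sigma_j}=(1+Y_{d+j}^{\mathsf T}\Sigma_{j-1}^{-1}Y_{d+j})^{-1/2}.
$$
For every $x$, Cauchy–Binet gives $\Delta_k\le\binom nk\Delta_0$. For flat $x$ the factor improves to essentially its square root.

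**Proposition 9.** For every $\varepsilon>0$ there are $\delta,\alpha,C>0$ such that, for $\delta$-flat $x$ and $1\le k\le\alpha m$,
$$
\Delta_k\le C(1+\varepsilon)^k(m^k/k!)^{1/2}\Delta_0.
$$
For fixed $k,q\ge1$ and large $m$, we also have $\Delta_k\langle(na_k^2)^q\rangle_k\le C_{k,q}m^{k/2}\Delta_0$.

*Proof.* We have $a_j^2=1-Y_{d+j}^{\mathsf T}\Sigma_j^{-1}Y_{d+j}$, so exchangeability gives $\langle a_j^2\rangle_j=j/(d+j)$. By the definition of $a_j$, for $q\ge1$,
$$
\Delta_j\langle a_j^{2q}\rangle_j\le\Delta_{j-1}\big\langle\mathbb E_Y(Y^{\mathsf T}\Sigma_{j-1}^{-1}Y)^{-q+1/2}\big\rangle_{j-1}.\tag{6}
$$
We estimate the right side in three steps.

*Step 1: conditional laws.* Under $\langle\cdot\rangle_j$, the conditional law of $Y_i$ given the other vectors is the law of $Y$ reweighted by $f(Y)=(\lambda_0+\sum_l\lambda_l\langle Y,v_l\rangle^2)^{1/2}$. Here $\lambda_l\ge0$, and $(v_l)$ is an orthonormal basis of $x^\perp$.

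Lemma 6(a) gives $\mathbb Ef^2\le C(\lambda_0+\sum\lambda_l)$. Convexity of the norm and Lemma 6(b) give
$$
(\mathbb Ef)^2\ge\lambda_0+\sum_l\lambda_l(\mathbb E|\langle Y,v_l\rangle|)^2\ge c\Big(\lambda_0+\sum_l\lambda_l\Big).
$$
By Cauchy–Schwarz, an event of probability $\pi$ for $Y$ has conditional probability at most $C\sqrt\pi$ for $Y_i$.

*Step 2: negative moments.* Let $j\le m/8$. Fix an integer $L$, and put $\eta=y(j+1)/m$ with $y>0$. By Step 1 and Lemma 6(a), Lemma 8 applies under $\langle\cdot\rangle_j$ for large $m$, with $b=y/(8L^2)$, $\beta=1/2$ and $\pi=Cb^{-1/2}$. Iterating it over finitely many successive values of $L$ shows that $\{F(\eta)\le L\}$ has probability at most $C_{L,q}y^{-q}$, for each fixed $q$.

Define $\eta_L$ by $F(\eta_L)=L$. We have shown that $m\eta_L/(j+1)$ has bounded moments of each fixed order.

The matrix $H=\eta_L(\Sigma_j+\eta_L)^{-1}$ satisfies $0\preceq H\preceq\mathrm{Id}$ and $\operatorname{tr}H=L$. It is therefore a convex combination of projections of rank $L$. By Jensen's inequality and Lemma 6(b), $\mathbb E_Y(Y^{\mathsf T}HY)^{-q}\le C$ if $L>2q$. Since $\Sigma_j^{-1}\succeq H/\eta_L$,
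$$
\big\langle\mathbb E_Y(Y^{\mathsf T}\Sigma_j^{-1}Y)^{-q}\big\rangle_j\le C_q\Big(\frac{j+1}m\Big)^q.\tag{7}
$$

*Step 3: the sharp constant.* Consider any sequence with $j\to\infty$, $j/m\to0$ and $\delta\to0$. Fix $\beta\in(0,1/4)$ and take
$$L=\sqrt j,\qquad b=1+\beta,\qquad\eta=(1+4\beta)Lj/m.$$
By Step 1 and Lemma 6(c), Lemma 8 applies with $\pi=o(1)$. So $F(\eta)>L-1$ whp under $\langle\cdot\rangle_j$. Now apply Lemma 6(c) to the independent vector $Y$. Whp,
$$
Y^{\mathsf T}\Sigma_j^{-1}Y\ge(1-o(1))\frac L\eta=\frac{1-o(1)}{1+4\beta}\cdot\frac mj.
$$
Since $\beta$ is arbitrary and (7) gives uniform integrability,
$$\big\langle\mathbb E_Y(Y^{\mathsf T}\Sigma_j^{-1}Y)^{-1/2}\big\rangle_j\le(1+o(1))\sqrt{j/m}.$$

Take $q=1$ in (6). For suitable $j_0,\alpha,\delta$ we obtain $\Delta_j/\Delta_{j-1}\le(1+\varepsilon)\sqrt{m/j}$ for $j_0\le j\le\alpha m$. For $j<j_0$, (7) gives $\Delta_j/\Delta_{j-1}\le C\sqrt{m/j}$. Multiplying proves the first claim. The second follows from the first, (6) and (7). ∎

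### 3.2 Proof of Theorem 2

For a matrix $B$ with $m$ columns, let $J(B,x)$ be the factor by which $B$ multiplies $(m-1)$-dimensional volume on $x^\perp$. Thus $J(B,x)^2=x^{\mathsf T}\operatorname{adj}(B^{\mathsf T}B)x/|x|^2$. Define a measure on $\mathbb R^m$ by
$$
\mu_B(dx)=\tfrac12(2\pi)^{-(m-1)/2}J(B,x)\,e^{-|Bx|^2/2}\,dx.
$$
Let $g$ be an independent standard Gaussian vector. If $B$ has rank $m$, then for $\psi\ge0$,
$$
\int\psi\,d\mu_B=\sqrt{\pi/2}\;\mathbb E_g\Big[\psi(x)\frac{|(B^+)^{\mathsf T}x|}{|x|}\Big],\qquad x=B^+g.\tag{8}
$$

Now let $B_0$ have $m-1$ random rows and unit normal $u_0$. Then $J(B_0,x)=\det(B_0B_0^{\mathsf T})^{1/2}|\langle x,u_0\rangle|/|x|$. The substitution $x=B_0^+g+\lambda u_0$ gives
$$
\int\psi\,d\mu_{B_0}=\frac12\,\mathbb E_g\int_{\mathbb R}\psi(x)\frac{|\lambda|}{|x|}\,d\lambda.
$$
Let $\phi\ge0$ be supported in $[1,\infty)$. Since $d|x|/d\lambda=\lambda/|x|$, we get $\int\phi(|x|)\,d\mu_{B_0}\le\int\phi$.

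Moreover, $(x,-1)$ lies in the kernel of the $(m-1)\times(m+1)$ matrix $[B_0,g]$. If this kernel is $\delta/2$-flat and $|x|\ge1$, then $x$ is $\delta$-flat. By Lemma 4, the vectors that are not $\delta$-flat contribute at most $Ce^{-cm}\int\phi$ to $\mathbb E\int\phi(|x|)\,d\mu_{B_0}$.

By the definitions,
$$
\mathbb E\mu_B(dx)=z(x)^k\,\frac{\Delta_k(x)}{\Delta_0(x)}\;\mathbb E\mu_{B_0}(dx).
$$
For flat $x$ use (5) and Proposition 9. For the other $x$ use $z^k\Delta_k/\Delta_0\le(C/|x|)^k\binom nk$, and note that $e^{-cm}C^k\binom nk\le e^{-cm/2}$ if $\alpha$ is small. We obtain
$$
\mathbb E\int\phi(|x|)\,d\mu_B\le C(1+\varepsilon)^{2k}\Big(\frac{m^k}{k!}\Big)^{1/2}\int\phi(y)y^{-k}\,dy.\tag{9}
$$

**The case $k\ge3$.** We may assume $t\le\sqrt k$, since otherwise the claim is trivial. Take $R=\sqrt k/t$ and $\phi(y)=y\mathbf 1_{y\ge R}$. Put $g_1=\langle g,w\rangle$. If $\sigma\le t$, then (8) gives
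$$
\int\phi(|x|)\,d\mu_B\ge\sqrt{\pi/2}\,\sigma^{-2}\,\mathbb E[|g_1|;\,|g_1|\ge R\sigma]\ge t^{-2}e^{-k/2}.
$$
By (9),
$$\mathbb P(\sigma\le t)\le C(1+\varepsilon)^{2k}(m^k/k!)^{1/2}(e/k)^{k/2}t^k.$$
Since $(e/k)^k\le e\sqrt k/k!$, the theorem follows after adjusting $\varepsilon$.

**The cases $k=1,2$.** We first make an observation valid for every fixed $k$ and $t\le1$. Define
$$
\mathcal G_t=\Big\{\sigma\le t,\ \sum_{i<m}\sigma_i(B)^{-2}\le\frac1{2t^2}\Big\},\qquad
\mathcal D=\Big\{x:\ \frac1t\le|\langle x,u\rangle|\le\frac2t,\ |P_{u^\perp}x|\le\frac1t\Big\}.
$$
On $\mathcal G_t$ we have $\mathbb P_g(B^+g\in\mathcal D)\ge c\sigma/t$, by independence of the two components and Markov's inequality. On $\mathcal D$ we have $1/t\le|x|\le3/t$ and $|(B^+)^{\mathsf T}x|/|x|\ge1/(3\sigma)$. Hence
$$
\mu_B(\mathcal D)\ge c/t\quad\text{on }\mathcal G_t.\tag{10}
$$
Taking $\phi=\mathbf 1_{[1/t,3/t]}$ in (9) gives $\mathbb P(\mathcal G_t)\le C(\sqrt m\,t)^k$.

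We may assume $\sqrt m\,t\le1$. Let $p_{k,m}(t)=\mathbb P(\|B^+\|_{\rm HS}\ge1/t)$. The quantity $\|B^+\|_{\rm HS}^2$ is the sum of the inverse squared distances of each column from the span of the others. For $k=3$ each term has bounded mean by (3), so $p_{3,m}(t)\le Cmt^2$.

If $\|B^+\|_{\rm HS}\ge1/t$ and $\mathcal G_{2t}$ fails, then $\sum_{i<m}\sigma_i^{-2}>1/(8t^2)$. Deleting a column and using interlacing, we get
$$
p_{k,m}(t)\le C(\sqrt m\,t)^k+p_{k+1,m-1}(3t).
$$
Apply this with $k=2$ and then with $k=1$. This completes the proof of Theorem 2. ∎

### 3.3 Reduction to a bounded number of rows

For $I\subset[n]$ with $|I|\ge k$ define
$$
\tilde\sigma_I=\sqrt{|I|/n}\;\min\{|Bx|:\ |x|=1,\ B_{I^c}x=0\}.
$$

**Proposition 10.** Fix $k$ and $\varepsilon\in(0,1/2)$. Let $0<t=t(m)\le e^{-cm}$ and $|I|=i$. Then
$$
\lim_{i\to\infty}\limsup_{m\to\infty}\ (\sqrt m\,t)^{-k}\,\mathbb P\big(\min(\sigma,\tilde\sigma_I)\le t,\ |\log(\tilde\sigma_I/\sigma)|>\varepsilon\big)=0.
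$$

*Proof.* Let $\Pi_x$ be the projection of $\mathbb R^n$ onto
$$(B(x^\perp))^\perp=\ker B^{\mathsf T}\oplus\mathbb R\,(B^+)^{\mathsf T}x.$$
Write $\Pi_u=WW^{\mathsf T}$, where $W$ is $n\times k$ with orthonormal columns and first column $w$. Let $W_l$ be its rows, and put $\mathcal M_q=\frac1n\sum_l(n|W_l|^2)^q$. We claim that for fixed $q\ge1$ and all $t'\le1$,
$$
\mathbb E[\mathcal M_q;\ \sigma\le t',\ \sigma_{m-1}\ge m^2t']\le C_q(\sqrt m\,t')^k.\tag{11}
$$

The event in (11) is contained in $\mathcal G_{t'}$. For $x$ in the corresponding set $\mathcal D$, the vector $(B^+)^{\mathsf T}x$ has a component of size at least $t'^{-2}$ along $w$, and at most $m^{-2}t'^{-2}$ orthogonal to $w$. So $\|\Pi_x-\Pi_u\|\le m^{-2}$, and $n|W_n|^2\le1+2n|\Pi_xe_n|^2$.

Now $|\Pi_xe_n|$ is the quantity $a_k$ of Section 3.1, formed from the rows of $B$. By the second part of Proposition 9, (9) therefore remains true, with a constant $C_{k,q}$, after inserting the weight $(n|\Pi_xe_n|^2)^q$. For non-flat $x$ this weight is at most $n^q$, which is absorbed by $e^{-cm/2}$. Together with (10) and exchangeability of the rows, this proves (11).

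By Lemma 7(a), $\mathbb P(\sigma_{m-1}<m^3t)=o(t^k)$, so we may work on the event $\sigma_{m-1}\ge m^3t$. By exchangeability we may take $I$ uniformly random. Put $\Xi=\frac niW_I^{\mathsf T}W_I$. Sampling without replacement gives
$$
\mathbb E_I\|\Xi-\mathrm{Id}\|_{\rm HS}^2\le\mathcal M_2/i,\qquad\mathbb E_I\|\Xi\|^k\le\mathcal M_k.\tag{12}
$$

We now compare $\tilde\sigma_I$ with $\sigma$. We have $\{Bx:\langle x,u\rangle=1\}=\{y:W^{\mathsf T}y=\sigma e_1\}$. Taking the shortest such $y$ supported on $I$ gives
$$\tilde\sigma_I\le\sigma\,\lambda_{\min}(\Xi)^{-1/2}.$$
Conversely, suppose $\tilde\sigma_I\le t$, and let $x$ be a minimizer in its definition. Then $|Bx|\le\sqrt n\,t$, so $|\langle x,u\rangle|=1-o(1)$. Also $\sigma|\langle x,u\rangle|=|\langle w,Bx\rangle|\le\|W_I\|\,|Bx|$. Hence
$$\|\Xi\|\ge(1-o(1))\,\sigma^2/\tilde\sigma_I^2.$$

On the event in the proposition we therefore have $\sigma\le\sqrt n\,t$ and $\|\Xi-\mathrm{Id}\|\ge\varepsilon$. If in addition $\sigma>2^{j-1}t$ with $j\ge1$, then $\|\Xi\|\ge4^{j-2}$. Split the event into $\{\sigma\le t\}$ and the shells $\{2^{j-1}t<\sigma\le2^jt\}$ with $2^j\le2\sqrt n$. By (11) and (12), its probability is at most
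$$
C(\sqrt m\,t)^k\sum_{j\ge0}2^{jk}\min\{(i\varepsilon^2)^{-1},4^{-jk}\}.
$$
The sum tends to zero as $i\to\infty$. ∎

## 4. Fixed surplus: proof of Theorem 1(a)

Put $s=\mathcal N^{-1/k}$. This is exponentially small, and $\sqrt m\,t_m=(k!)^{1/k}s$.

Fix $y,K>0$ and an integer $p\ge2\gamma(k+1)$. Let $R$ be the set of the last $p$ rows, and call the others *base rows*. Let $\mathcal T$ be the family of $n$-sets $T$ with $|T\cap R|\ge p/(2\gamma)$. For $T\in\mathcal T$ put
$$
V_T=\ker A_{T\setminus R},\qquad Y_T=A_R|_{V_T},\qquad\tilde\sigma_T=\sqrt{|T\cap R|/n}\ \sigma(A_{T\cap R}|_{V_T}).
$$
Here $\dim V_T=|T\cap R|-k+1\le p$, and $Y_T$ is written in an orthonormal basis of $V_T$ determined by the base rows.

Call $T,T'$ *close* if $|T\setminus T'|\le\beta m$, and *far* otherwise. We fix $\beta>0$ so small that each $T$ is close to at most $s^{-1/12}$ sets. Call $T,T'$ *orthogonal* if $\|P_{V_T}P_{V_{T'}}\|\le\delta_m$.

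For a far pair, condition on the base rows of $T$. Lemma 4 then applies to each unit vector $v\in V_T$, with $E$ the kernel of the common base rows, $V=V_{T'}$ and $q\ge\beta m-p$. We can therefore choose $\delta_m\to0$ so slowly that each of the following fails with probability at most $e^{-\sqrt m}$:

- a given $V_T$ is $\delta_m$-flat;
- a given far pair is orthogonal.

Say that $T\in\mathcal T$ is **counted** if $V_T$ is $\delta_m$-flat, $\|Y_T\|_{\rm HS}\le K$ and $\tilde\sigma_T\le yt_m$. Let $\tilde Z=\tilde Z(y)$ be the number of counted sets.

The last two conditions say that $Y_T$ lies in a deterministic subset $\Omega_T$ of a ball of radius $K$. Let $\pi_T$ be the standard Gaussian measure of $\Omega_T$. By (4), both $\pi_T$ and the Lebesgue measure of $\Omega_T$ are at most $C/\mathcal N$. Put $\lambda_m=\sum_{T\in\mathcal T}\pi_T=O(1)$.

**Proposition 11.** Along any subsequence on which $\lambda_m\to\lambda$, the variable $\tilde Z$ converges in distribution to a Poisson variable with mean $\lambda$.

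*Proof.* *Step 1: counted sets are orthogonal.* Let $\mathcal E$ be the event that some two distinct counted sets are not orthogonal. We show that
$$
\mathbb P(\mathcal E)\le Ce^{-\sqrt m}.\tag{13}
$$

Consider first close pairs. By Lemma 7(a), outside an event of probability $m^{O(1)}\mathcal Ns^{4k/3}\le e^{-cm}$, every submatrix with $n-1$ rows has $\sigma_{m-1}\ge s^{2/3}$.

Let $T\ne T'$. Pick $i\in T'\setminus T$, and let $v$ be a unit minimizer of $|A_{T'\setminus\{i\}}v|$. If $T'$ is counted, some unit vector $x$ has $|A_{T'}x|\le Cs$. The bound on $\sigma_{m-1}$ puts $x$ within $Cs^{1/3}$ of $\pm v$. Hence
$$|\langle A_i,v\rangle|\le Cs^{1/3}(1+|A_i|).$$
Given all other rows, this has probability at most $Cs^{1/6}$, by (3) and $\mathbb P(|A_i|>s^{-1/6})\le ms^{1/3}$. The event $\tilde\sigma_T\le yt_m$ does not involve row $i$, and has probability at most $C/\mathcal N$ by Lemma 7(b). Summing over close pairs gives $Cs^{1/12}$.

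Now consider a far pair. By Lemma 4(b) and a $\theta$-net of the unit sphere of $V_T$, the probability that some unit vector of $V_T$ lies within $\theta$ of $V_{T'}$ is at most $(3/\theta)^p(C\theta^{1/3})^{\beta m-p}$. For a small fixed $\theta$ and large $m$, this is at most $8^{-N}$.

Outside that event, (3) shows that $(Y_T,Y_{T'})$ has bounded density given the base rows. Both sets are then counted with conditional probability at most $C/\mathcal N^2$. So far pairs contribute at most $\mathcal N^28^{-N}+Ce^{-\sqrt m}$. This proves (13).

*Step 2: generic tuples.* Fix $b\ge1$. Call $(T_1,\dots,T_b)\in\mathcal T^b$ *admissible* if the spaces $V_{T_l}$ are $\delta_m$-flat and the sets are pairwise orthogonal. This depends only on the base rows. For such a tuple, apply Lemma 5 to each of the $p$ rows of $R$. Uniformly,
$$
\mathbb P(T_1,\dots,T_b\text{ are counted}\mid\text{base rows})=(1+o(1))\prod_l\pi_{T_l}.\tag{14}
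$$

Call an admissible tuple *generic* if all but at most $m^D$ sets $T\in\mathcal T$ satisfy
$$
\operatorname{dist}(v,V_{T_1}+\dots+V_{T_b})\ge m^{-D}\quad\text{for every unit }v\in V_T.\tag{15}
$$
We claim that, for a suitable constant $D$, any given tuple is admissible but not generic with probability $o(1)$, uniformly.

For nonempty $J\subset[b]$ put $U_J=\sum_{l\in J}V_{T_l}$. Let $C_J$ be the set of base rows that lie outside $T_l$ exactly for $l\in J$. These rows are independent of $U_J$, and $\dim U_J\le bp$. Apply Lemma 7(b) in the square case, with a union bound. Whp, for every $J$, any $bp$ rows of $C_J$ have least singular value at least $m^{-bp-1}$ on $U_J$. Also $\|A\|\le m^2$ whp. Assume these events and admissibility.

All but $m^{O(1)}$ sets $T$ have, for every $l$, at least $2^bbp$ base rows outside $T_l$. Take such a $T$, and take $v'=\sum v_l$ with $v_l\in V_{T_l}$. Choose $l$ with $|v_l|\ge|v'|/b$, and then $J\ni l$ with $|T\cap C_J|\ge bp$.

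The rows of $C_J$ annihilate $v_{l'}$ for $l'\notin J$. By admissibility, $|\sum_{l'\in J}v_{l'}|\ge|v_l|/2$. For every unit $v\in V_T$ it follows that
$$
m^2|v-v'|\ge|A_{T\setminus R}\,v'|\ge m^{-bp-1}|v'|/(2b).
$$
Since either $|v'|\ge1/2$ or $|v-v'|\ge1/2$, this gives (15) and proves the claim.

*Step 3: factorial moments.* Let $Z_b$ and $Z_b'$ be the numbers of admissible and of generic $b$-tuples of counted sets. In all but an $o(1)$ fraction of tuples, the sets are pairwise far. By Step 2, (14) and $\pi_T\le C/\mathcal N$, both $\mathbb EZ_b$ and $\mathbb EZ_b'$ tend to $\lambda^b$.

For a generic tuple and a set $T$ satisfying (15), the conditional density of $(Y_{T_1},\dots,Y_{T_b},Y_T)$ is at most $m^{O(1)}$, by (3). So all $b+1$ sets are counted with probability at most $m^{O(1)}\mathcal N^{-b-1}$. For the at most $m^D$ other sets $T$, use (14). Since $Z_b'\le\tilde Z^b$, we obtain
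$$
\mathbb E(Z_b')^{1+1/b}\le\mathbb E[Z_b'\tilde Z]\le m^{O(1)}.
$$
By Hölder's inequality and (13), $\mathbb E[Z_b';\mathcal E]\to0$.

Outside $\mathcal E$ we have $\tilde Z(\tilde Z-1)\cdots(\tilde Z-b+1)=Z_b\ge Z_b'$. So the $b$-th factorial moment of $\tilde Z\mathbf 1_{\mathcal E^c}$ tends to $\lambda^b$ for every $b$. The method of moments and (13) finish the proof. ∎

**Completion of the proof.** We take limits in the order $m\to\infty$, $K\to\infty$, $p\to\infty$. The fraction of $n$-sets outside $\mathcal T$ tends to zero, because $|T\cap R|$ is asymptotically binomial with parameters $p$ and $1/\gamma$.

By Lemma 7(b) with Gaussian entries, the truncation at $K$ changes $\pi_T$ by at most $C/(K^2\mathcal N)$, where $C$ does not depend on $K$. Without the truncation, (4) gives
$$
\mathcal N\pi_T\sim y^k\,\frac{k!\,c_\ell}{(\ell+k-1)^{k/2}},\qquad\ell=\dim V_T.
$$
Hence $\lambda_m\to y^k$ in the iterated limit.

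Let $Z(x)$ be the number of $T$ with $\sigma(A_T)\le xt_m$, and fix $\varepsilon\in(0,1/2)$. Then
$$\tilde Z(xe^{-\varepsilon})\le Z(x)\le\tilde Z(xe^{\varepsilon})$$
unless some $T$ is of one of the following types.

1. $T\notin\mathcal T$ and $\sigma(A_T)\le xt_m$.
2. $T\in\mathcal T$, $\min(\sigma(A_T),\tilde\sigma_T)\le xt_m$ and $|\log(\tilde\sigma_T/\sigma(A_T))|>\varepsilon$.
3. $T\in\mathcal T$ and $\tilde\sigma_T\le xe^\varepsilon t_m$, but $V_T$ is not $\delta_m$-flat or $\|Y_T\|_{\rm HS}>K$.

The expected number of sets of each type tends to zero in the iterated limit. For type 1 this follows from Theorem 2, and for type 2 from Proposition 10. For type 3 it follows from Lemma 7(b), applied conditionally on the base rows, since the rows of $R\setminus T$ are independent of $\tilde\sigma_T$.

Apply Proposition 11 and let $\varepsilon\to0$. This proves Theorem 1(a). ∎

## 5. Growing surplus: proof of Theorem 1(b)

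Theorem 2 and a union bound give $\mathbb P(M\le xt_m)\le C((1+\varepsilon)x)^k$. For each $x<1$ this tends to zero when $\varepsilon$ is small. It remains to prove the upper bound on $M$.

Fix $\Lambda>1$ and a small $\varepsilon\in(0,1/2)$. We show that $M\le(1+\varepsilon)\Lambda t_m$ whp. Put
$$
t=\Lambda t_m,\qquad s=\mathcal N^{-1/k},\qquad\kappa=\frac{k^2}m,\qquad y_j=\varepsilon+\frac jk,\qquad b_j=\frac{t\sqrt m}{k\sqrt{y_j}}.
$$
Then $s=e^{-(h(\gamma)+o(1))m/k}\to0$ and $t^2/\kappa=O(s^2)$. Also $b_j\sim\Lambda s/(e\sqrt{y_j})$, uniformly for $0\le j\le k$. Hence
$$
\prod_{j<k}(b_j\sqrt e)^{-1}=\mathcal N\Lambda^{-k}\exp\Big(\frac k2\Big[1+\int_0^1\log(\varepsilon+y)\,dy\Big]+o(k)\Big).
$$
The square bracket tends to zero with $\varepsilon$. So for all sufficiently small $\varepsilon$ and large $m$,
$$
D:=e^{\varepsilon k}\prod_{j<k}(b_j\sqrt e)^{-1}\le\mathcal N\Lambda^{-k/2}.\tag{16}
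$$
All $o(1)$ terms below are deterministic and uniform.

### 5.1 Adding rows to one base set

Let $S$ be a set of $m-1$ rows, with unit normal $u_S$. Let $X_0,\dots,X_{k-1}$ be further vectors. Put
$$
\Sigma_j=A_S^{\mathsf T}A_S+\sum_{i<j}X_iX_i^{\mathsf T},\qquad G_j(\eta)=(\Sigma_j/\kappa+\eta)^{-1},\qquad g_j(\eta)=\frac1k\operatorname{tr}G_j(\eta).
$$
For $\eta\le\eta'$ the matrices $G_j(\eta)$ and $G_j(\eta')$ commute, and
$$
G_j(\eta')\preceq G_j(\eta)\preceq(\eta'/\eta)\,G_j(\eta').\tag{17}
$$

Call $S$ **good** if $u_S$ is $\delta$-flat and $g_0(\eta)\ge\eta^{-1/2}-\delta$ for all $\eta\in[\varepsilon^2,4]$.

If $\delta=\delta_m\to0$ slowly enough, a given $S$ is good whp. Flatness follows from Lemma 4. For the second condition, fix $\eta$ and a small $\beta>0$. Apply Lemma 8 to the rows of $A_S$, with $d=m$, $j=-1$, $L=(1-\beta)k\sqrt\eta$, $b=1+\beta$, and $\eta\kappa$ in place of $\eta$. Lemma 6(c) gives $\pi=o(1)$. So $\eta kg_0(\eta)=F(\eta\kappa)>L-1$ whp. A finite grid and (17) make this uniform in $\eta$.

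Call $X_j$ **regular** if, for all $\eta\in[\varepsilon^2,4]$ and with $G=G_j(\eta)$,
$$
X_j^{\mathsf T}GX_j\ge(1-\delta')\operatorname{tr}G,\qquad X_j^{\mathsf T}G^2X_j\le\operatorname{tr}G^2+\delta'\operatorname{tr}G.
$$
If $g_j(\varepsilon^2)\ge1/2$, then $\operatorname{tr}G\ge ck$ by (17). Apply Lemma 6(c) to $\varepsilon^2G$ and $\varepsilon^4G^2$, with $L=\varepsilon^2\operatorname{tr}G$, on a finite grid of values of $\eta$. With (17), this shows that we can choose $\delta'=\delta'_m\to0$ so slowly that the following holds.

> **(R)** If $g_j(\varepsilon^2)\ge1/2$ and $x$ is $2(\delta+\sqrt s)$-flat with $|x|\ge1$, then $X_j\sim\nu_x$ is regular with probability at least $1-\delta'$.

Finally, let $\Phi_j$ be the minimum over $x\in\mathbb R^m$ of
$$x^{\mathsf T}\Sigma_jx+\varepsilon^2\kappa|x-u_S|^2.$$
Let $x_j$ be the minimizer, and put $\zeta_j=\langle X_j,x_j\rangle/b_j$.

**Lemma 12.** Let $j\le k$. If $S$ is good and $X_0,\dots,X_{j-1}$ are regular, then
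$$
g_j(\varepsilon^2)\ge\frac1{y_j}-o(1),\qquad\Phi_j\le(1+o(1))\frac{t^2}k\sum_{i<j}\zeta_i^2.
$$

*Proof.* Put $y=y_j$ and $\eta_i=y^2-iy/k$ for $0\le i\le j$. Then $\eta_0\le4$ and $\eta_j=\varepsilon y\ge\varepsilon^2$.

For $i<j$ write $G=G_i(\eta_{i+1})$ and $R_i=\operatorname{tr}G^2/\operatorname{tr}G\le\varepsilon^{-2}$. The resolvent identity and (17) give
$$
g_i(\eta_{i+1})-g_i(\eta_i)\ge\frac yk\,\frac{\eta_{i+1}}{\eta_i}\,R_i\,g_i(\eta_i).
$$
The Sherman–Morrison formula and regularity give
$$
g_i(\eta_{i+1})-g_{i+1}(\eta_{i+1})=\frac1k\,\frac{X_i^{\mathsf T}G^2X_i}{\kappa+X_i^{\mathsf T}GX_i}\le\frac{R_i+\delta'}{k(1-\delta')}.
$$
Let $d_i=(1/y-g_i(\eta_i))_+$. Since $\eta_{i+1}/\eta_i=1-O(1/k)$, subtracting the two displays yields
$$d_{i+1}\le d_i+\frac Ck\Big(d_i+\delta'+\frac1k\Big).$$
As $d_0\le\delta$, we get $d_j=o(1)$. The first claim follows from $g_j(\varepsilon^2)\ge g_j(\eta_j)$.

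For the second claim, $\Phi_0=0$, and completing the square gives
$$
\Phi_{i+1}-\Phi_i=\frac{b_i^2\zeta_i^2}{1+X_i^{\mathsf T}G_i(\varepsilon^2)X_i/\kappa}.
$$
By the first claim and regularity, the denominator is at least $(1-o(1))m/(ky_i)$. So the increment is at most $(1+o(1))t^2\zeta_i^2/k$. ∎

### 5.2 Weighted candidates

Put $p=\lceil\gamma k\rceil$. Reserve $p'=p+o(k)$ rows of $A$, where $p'\ge p$ will be specified in Section 5.3. Call the others base rows, and let $\mathcal S$ be the family of $(m-1)$-sets of base rows. With falling factorials,
$$
\frac{\mathcal N}{|\mathcal S|}=\frac{(N)_{p'}}{(n)_k\,(N-n)_{p'-k}}=e^{h(\gamma)k+o(k)}=\binom pk e^{o(k)}.\tag{18}
$$

For now, let $Z_1,\dots,Z_p$ be independent copies of $X$, independent of the base rows. Write $\mathbb E_i$ for expectation given the base rows and $Z_1,\dots,Z_i$.

A **candidate** is a pair $\tau=(S,I)$ with $S\in\mathcal S$, $I\subset[p]$ and $|I|=k$. It reads the rows $Z_i$, $i\in I$, in order, as its vectors $X_0,\dots,X_{k-1}$. It becomes permanently **frozen** as soon as, after reading $j\le k$ rows,
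$$\Big|\sum_{l<j}(\zeta_l^2-1)\Big|>\varepsilon k.$$

Give it weights $w_0(\tau)=\mathbf 1_{\{S\text{ good}\}}$ and $w_i(\tau)=w_{i-1}(\tau)\lambda_i(\tau)$. We set $\lambda_i(\tau)=1$ if $i\notin I$, if $w_{i-1}(\tau)=0$, or if $\tau$ is already frozen. Otherwise $Z_i$ is read as some $X_j$, and $\lambda_i(\tau)$ is the multiple of $e^{-\zeta_j^2/2}\mathbf 1_{\{X_j\text{ regular}\}}$ for which $\mathbb E_{i-1}\lambda_i(\tau)=1$.

By Lemma 12, an unfrozen candidate of positive weight that has read $j$ rows satisfies
$$
\Phi_j\le(1+\varepsilon+o(1))t^2,\qquad|x_j-u_S|\le\sqrt{\Phi_j/(\varepsilon^2\kappa)}=O(s).\tag{19}
$$
So (5) and (R) apply to $x=x_j/b_j$. They show that the nontrivial factors are well defined and satisfy
$$
\lambda_i(\tau)=(1+o(1))\,b_j^{-1}e^{-\zeta_j^2/2}\,\mathbf 1_{\{X_j\text{ regular}\}}.\tag{20}
$$

We record three properties of the weights.

**(W1)** *For all $i$, $w_i(\tau)\le D$.*

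If the candidate has received $j\ge1$ nontrivial factors, then $\sum_{l<j-1}\zeta_l^2\ge j-1-\varepsilon k$. By (20), its weight is at most $e^{\varepsilon k/2+o(k)}\prod_{l<j}(b_l\sqrt e)^{-1}$. This is at most $D$, since every $b_l\sqrt e\le1$.

**(W2)** *$\mathbb E[w_p(\tau);\ \tau\text{ frozen}]\le e^{-ck}$.*

Condition on base rows for which $S$ is good, and reweight by the probability density $w_p(\tau)$. By (20) and Lemma 5, until freezing, each $\zeta_j$ has conditional density at most $1+o(1)$ times the standard Gaussian density. So the freezing probability is at most $e^{o(k)}$ times its value for independent Gaussians. That value is exponentially small in $k$.

**(W3)** *Let $\tau'=(S',I')$ and $\theta=\operatorname{dist}(u_S,\mathbb Ru_{S'})$. Then $\mathbb E_{i-1}[\lambda_i(\tau)\lambda_i(\tau')]$ equals $1$ if $i\notin I\cap I'$, and is always at most $C/\max(\theta,s)$. It is at most $1+o(1)$ if $|\langle u_S,u_{S'}\rangle|\le\delta$.*

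We may assume that both factors are nontrivial. The bound $C/s$ follows from (20). Suppose $\theta$ exceeds a large multiple of $s$. By (19) and (3), the inner products of $Z_i$ with the two current minimizers have joint density at most $C/\theta$. If $|\langle u_S,u_{S'}\rangle|\le\delta$, Lemma 5 bounds this density by $(1+o(1))/(2\pi)$. Integrating (20) against these densities gives both claims.

Define averages over candidates and over ordered pairs of candidates:
$$
\mathcal W_i=\operatorname*{avg}_\tau w_i(\tau),\qquad Q_i=\operatorname*{avg}_{\tau,\tau'}w_i(\tau)w_i(\tau')\mathbf 1_{\{|\langle u_S,u_{S'}\rangle|>\delta\}}.
$$

**Lemma 13.** If $\delta\to0$ slowly enough, then $\mathbb EQ_i\le e^{-ck}$ for all $i\le p$.

*Proof.* Choose $\tau,\tau'$ independently and uniformly. Outside an event of probability $e^{-cm}$ we have $|S'\setminus S|\ge cm$. By Lemma 4(a) and $k=o(m)$, we may let $\delta\to0$ so slowly that
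$$
\mathbb P(|\langle u_S,u_{S'}\rangle|>\delta)\le e^{-\sqrt{km}},\tag{21}
$$
uniformly for $p\le p'\le2p$.

Given $S$, at most $N^{2q}/q!^2$ sets $S'$ have $|S'\setminus S|=q$. So Lemma 4(b) gives, for $0<a\le1/2$,
$$
\mathbb P(\theta\le a)\le\frac1{|\mathcal S|}\sum_{q\ge0}\frac{N^{2q}(Ca^{1/3})^q}{q!^2}\le\frac{\exp(Cma^{1/6})}{|\mathcal S|}.\tag{22}
$$
By (W1) and (W3), for fixed $\tau,\tau'$,
$$
\mathbb E_0[w_i(\tau)w_i(\tau')]\le\min\big\{D,\ (C/\max(\theta,s))^{|I\cap I'|}\big\}.
$$

Fix $\beta\in(0,1/2)$ so small that, given $I$, at most $\Lambda^{k/4}$ sets $I'$ satisfy $|I\cap I'|>(1-\beta)k$. Then fix a small $a>0$. We split the pairs into three classes.

1. *Pairs with $\theta\le\sqrt s$ and $|I\cap I'|>(1-\beta)k$.* We have $ms^{1/12}=o(k)$. By (22), (18) and (16), these pairs contribute at most
$$\frac{D\,\Lambda^{k/4}e^{o(k)}}{|\mathcal S|\binom pk}\le\Lambda^{-k/4}e^{o(k)}.$$

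2. *The other pairs with $\theta\le a$.* Their conditional expectation is at most $C^ks^{-(1-\beta)k}=C^k\mathcal N^{1-\beta}$. By (22) and (18), they contribute at most $\mathcal N^{-\beta}\exp(Cma^{1/6}+O(k))$. For small $a$ this is at most $e^{-cm}$.

3. *Pairs with $\theta>a$.* By (21), they contribute at most $(C/a)^ke^{-\sqrt{km}}\le e^{-k}$.

Adding the three contributions proves the lemma. ∎

### 5.3 Selecting the rows

The sequence $\mathcal W_i$ is a martingale. Put $\bar Q_i=\mathbb E_{i-1}Q_i$, regarded as a fixed function of the base rows and $Z_1,\dots,Z_{i-1}$. By (W3) there is a deterministic $\rho=\rho_m\to0$, with $\rho\ge1/k$ and not depending on $p'$, such that
$$
\mathbb E_{i-1}(\mathcal W_i-\mathcal W_{i-1})^2\le\tfrac12\rho^3\mathcal W_{i-1}^2+\bar Q_i.\tag{23}
$$
Set $p'=p+\lceil\sqrt\rho\,p\rceil$.

Extend the reserved rows of $A$ to an infinite i.i.d. sequence, and select $Z_1,\dots,Z_p$ from it in order, as follows. Call step $i$ *safe* if, given the past, a fresh row would give $\mathcal W_i\ge(1-\rho)\mathcal W_{i-1}$ with probability at least $1-\rho$. At a safe step, discard rows until one satisfies this inequality, and select that row. At any other step, select the next row.

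The expected number of discarded rows is at most $p\rho/(1-\rho)$. So whp all selected rows are among the $p'$ reserved rows of $A$.

The joint law of the base rows and the selected rows has density at most $(1-\rho)^{-p}=e^{o(k)}$ with respect to the independent law of Section 5.2. The law of the base rows is unchanged. By Markov's inequality, Lemma 13 and (W2), the following therefore hold whp, for some $c_1>0$:

- $\mathcal W_0\ge1/2$, since each $S$ is good whp;
- $\bar Q_i\le e^{-c_1k}$ for all $i\le p$;
- frozen candidates contribute at most $e^{-c_1k}$ to $\mathcal W_p$.

On this event we prove by induction that $\mathcal W_i\ge(1-\rho)^i/2$. If this holds for $i-1$, then $\rho^3\mathcal W_{i-1}^2/2\ge e^{-o(k)}\ge\bar Q_i$. By (23) and Chebyshev's inequality, step $i$ is safe, so the bound holds for $i$.

Thus $\mathcal W_p\ge e^{-o(k)}>e^{-c_1k}$, and some candidate of positive weight is never frozen. Its $m-1$ base rows and the $k$ rows it has read form a submatrix $A_T$ with $|T|=n$. By (19),
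$$
M\le\frac{|A_Tx_k|}{|x_k|}\le\frac{\sqrt{\Phi_k}}{1-O(s)}\le(1+\varepsilon)\Lambda t_m.
$$
Since $\Lambda-1$ and $\varepsilon$ can be taken arbitrarily small, Theorem 1(b) follows. ∎

## 6. Proof of Corollary 3

Here $N=2m+k-2$. Taking $|J|=m-1$ in (2) gives $L_A\le M$.

If $k=1$, one side of every partition has fewer than $m$ rows, so $L_A=M$. Also $t_m^{-1}=\sqrt m\binom{2m-1}m\sim4^m/(2\sqrt\pi)$. Hence (a) follows from Theorem 1(a).

The upper bounds in (b) and (c) follow from $L_A\le M$ and Theorem 1. It remains to prove the lower bounds.

Deleting rows cannot increase $\sigma$. So in (2) we may assume that $|J|=m-1+d$ and $|J^c|=m-1+(k-d)$, with $0\le d\le k$. For each $d$, the number of such $J$ is at most $\binom N{\lfloor N/2\rfloor}\le\mathcal Ne^{O(k^2/m)}$.

If $\sigma(A_J)^2+\sigma(A_{J^c})^2\le t^2$, then for some $1\le i\le k$,
$$\sigma(A_J)^2\le\frac ik\,t^2,\qquad\sigma(A_{J^c})^2\le\frac{k+1-i}k\,t^2.$$
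The two blocks are independent. Apply Theorem 2 to each, using the trivial bound for a block with $m-1$ rows, and sum over $d$ by the binomial theorem. This gives
$$
\mathbb P(L_A\le t)\le C\mathcal Ne^{O(k^2/m)}(1+\varepsilon)^k\frac{(\sqrt m\,t)^k}{k!}\sum_{i=1}^k\Big(\sqrt{\tfrac ik}+\sqrt{\tfrac{k+1-i}k}\Big)^k.
$$
Each summand is at most $\sqrt e\,2^{k/2}$. Therefore, for large $m$,
$$
\mathbb P(L_A\le xt_m)\le Ck\big((1+2\varepsilon)\sqrt2\,x\big)^k.
$$
This proves the lower bounds in (b) and (c). ∎
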